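\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\diff}{\mathop{}\!\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\M}{\mathcal{M}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\jp}[1]{\langle #1\rangle}
\DeclareMathOperator{\divr}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}

\title{Finite-time blowup for the Navier--Stokes strain equation with weak or no advection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
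\maketitle

\begin{abstract}
Miller proved finite-time blowup for a model obtained from the Navier--Stokes strain equation by discarding the advection and part of the remaining nonlinearity. He later conjectured that it is enough to discard the advection. We prove this conjecture. Blowup occurs for an open set of data in a class of axisymmetric, swirl-free flows, including smooth, compactly supported data, and we determine its profile and the exact growth rate of the enstrophy. We also prove blowup for all nearby members of Miller's one-parameter family of models, and for the Navier--Stokes strain equation with its advection term multiplied by any sufficiently small constant. All of these equations are unforced, have the full viscosity, and obey the Navier--Stokes identity for enstrophy growth.
\end{abstract}

\section{Introduction}

A solution of the incompressible Navier--Stokes equation on $\R^3$,
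\begin{equation}
\partial_tu-\Delta u+(u\cdot\nabla)u+\nabla p=0,\qquad \nabla\cdot u=0,
\end{equation}
remains smooth for as long as its enstrophy $E(t)=\|S(t)\|_{L^2}^2=\frac12\|\omega(t)\|_{L^2}^2$ remains bounded. Here $S=\nabla_{sym}u$ is the strain and $\omega=\nabla\times u$ is the vorticity. The strain determines $u$ and $\omega$. If $P_{st}$ denotes the orthogonal projection onto the space $L^2_{st}$ of strains of divergence free vector fields, then \cite{MillerStrain}
\begin{equation}\label{NS}
\partial_tS-\Delta S+P_{st}\Big((u\cdot\nabla)S+S^2+\frac14\omega\otimes\omega\Big)=0,
\end{equation}
and the enstrophy satisfies the identity \cite{NP,MillerStrain}
\begin{equation}\label{enstrophy}
\frac{\diff}{\diff t}E=-2\|S\|_{\dot H^1}^2-4\int\det(S).
\end{equation}
Miller showed that this identity and the constraint $S\in L^2_{st}$ cannot by themselves prevent blowup.

\begin{theorem}[Miller \cite{MillerModel}]\label{MillerThm}
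If $S^0\in H^1\cap L^2_{st}$ and $-3\|S^0\|_{\dot H^1}^2-4\int\det(S^0)>0$, then the solution of
\begin{equation}\label{SSA}
\partial_tS-\Delta S+\frac23P_{st}(S^2)=0
\end{equation}
with initial data $S^0$ blows up in finite time.
\end{theorem}

Equation \eqref{SSA} omits two things from \eqref{NS}: the advection, and the term $P_{st}(\frac13S^2+\frac14\omega\otimes\omega)$. What remains is a gradient flow, and the proof of Theorem \ref{MillerThm} depends on this. To restore the omitted terms, we consider
\begin{equation}\label{model}
\partial_tS-\Delta S+P_{st}\Big(a(u\cdot\nabla)S+\mu\Big(S^2+\frac14\omega\otimes\omega\Big)-\frac{1-\mu}2\,\omega\otimes\omega\Big)=0 .
\end{equation}
The identity \eqref{enstrophy} holds for all $a,\mu\in\R$. The choice $a=\mu=1$ gives \eqref{NS}, and $a=0$, $\mu=\frac23$ gives \eqref{SSA}. The family $a=0$ was introduced in \cite{MillerInteraction}, where Miller proved that all solutions are global when $\mu=0$. Thus the form of the terms that do not contribute to \eqref{enstrophy} can decide whether there is blowup. He conjectured there that blowup occurs when $a=0$ and $\mu=1$, that is, for \eqref{NS} with only the advection removed.

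Our main result proves this conjecture. Let $L^2_{sym}\subset L^2_{st}$ consist of the strains of the axisymmetric, swirl-free velocities $u=u_r(r,z)e_r+u_z(r,z)e_z$ with $u_r$ even and $u_z$ odd in $z$.

\begin{theorem}\label{Main}
There exists $\delta>0$ such that the following holds for $a=0$ and $|\mu-1|\le\delta$. There is an open set $\mathcal O\subset L^2_{sym}$, containing strains of velocities in $C_c^\infty(\R^3)$, such that every solution of \eqref{model} with $S^0\in\mathcal O$ blows up at a finite time $T$. For $t$ close to $T$, the strain at the origin is
\begin{equation}\label{typeI}
S(0,t)=\frac{k(t)}{T-t}\diag(1,1,-2),\qquad 1\le k(t)\le3 .
\end{equation}
\end{theorem}

We can also describe these singularities. The growth rate of the enstrophy changes exactly at the Navier--Stokes value $\mu=1$.

\begin{theorem}\label{Rates}
For the solutions in Theorem \ref{Main}, write $\tau=T-t$ and $L=|\log\tau|$. If $\mu=1$, then as $t\to T$,
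\begin{equation}\label{profile}
\sup_{x\in\R^3}\left|\tau\,\frac{u_r}{r}-2\Big(1+\frac{104\,r^2}{\pi^2\tau L^3}+\frac{13\,z^2}{8\tau L}\Big)^{-1}\right|\to0,
\qquad
E(t)\sim\frac{\pi^6}{12\cdot104^{3/2}}\,\frac{L^{11/2}}{\tau^{1/2}} .
\end{equation}
If $\mu>1$, then $\tau^{1/2}E(t)$ stays between two positive constants as $t\to T$. If $\mu<1$, then there are absolute constants $c,C>0$ such that, for $t$ close to $T$,
\begin{equation}
\tau^{-\frac12-c\sqrt{1-\mu}}\le E(t)\le\tau^{-\frac12-C\sqrt{1-\mu}} .
\end{equation}
\end{theorem}

Finally, the advection does not have to be removed. It is enough to weaken it.

\begin{theorem}\label{Weak}
There exists $\delta>0$ such that for $\mu=1$ and all $|a|\le\delta$, there is a solution of \eqref{model} in $L^2_{sym}$, with initial vorticity in the Schwartz class, that blows up at a finite time $T$ and satisfies \eqref{typeI}.
\end{theorem}

\begin{remark}
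The mechanism is the formation of a thin layer around the plane $z=0$. In such a layer the nonlocal operators are nearly local, and $w=u_r/r$ nearly solves $\partial_tw=\Delta w+\frac12w^2$. The ratio of the thickness of the layer to its radius is neutral at this order, so the main task is to show that the layer stays thin. Viscosity increases this ratio, while the nonlocal part of the vortex stretching decreases it. We compute both effects and find a trapping region for the resulting planar system \eqref{ODE}.
\end{remark}

\begin{remark}
We do not determine the full set of parameters for which there is blowup. In particular, we do not settle whether blowup occurs for $a=0$ and every $0<\mu\le1$. Our constant $\delta$ is not explicit, and our method does not reach the value $\mu=\frac23$ of Theorem \ref{MillerThm}. Theorem \ref{Weak} cannot hold at $a=1$, since axisymmetric, swirl-free solutions of the Navier--Stokes equation are global \cite{Lady}.
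\end{remark}

Section 2 discusses earlier work, and section 3 fixes notation. In section 4 we rescale the equation and prove the estimates common to all three theorems. Theorems \ref{Main} and \ref{Rates} are proved in section 5, and Theorem \ref{Weak} in section 6.

\section{Relationship to previous literature}

Montgomery-Smith \cite{MS} and Tao \cite{Tao} proved blowup for viscous models in which the Navier--Stokes nonlinearity is replaced by a different one with similar bounds. Tao's model keeps the energy equality, which is not available for the equations treated here. Ours keep \eqref{enstrophy} and, when $\mu=1$, the exact vortex stretching term. Blowup for the Navier--Stokes equation itself with a smooth external force was recently obtained in \cite{OpenAI}; see also \cite{LeiRen}. There is no force in the present paper, and we do not use that construction.

The closest results are Theorem \ref{MillerThm} and Miller's proof of blowup for the \emph{inviscid} version of the case $a=0$, $\mu=1$ \cite{MillerInviscid}, which also uses axisymmetric, swirl-free flows. To our knowledge, blowup for the viscous equation \eqref{model} was previously known only for $a=0$, $\mu=\frac23$. Placing a coefficient in front of the advection is standard for one-dimensional models \cite{OSW}. Blowup with weakened advection has been proved for such models by Elgindi and Jeong \cite{EJ}, Hou and Wang \cite{HW}, and Hou, Qin and Wang \cite{HQW}, among others. Theorem \ref{Weak} is a result of this type in three dimensions, with viscosity and finite energy.

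The profile $(1+|y|^2)^{-1}$ that we use is that of the stable blowup for the semilinear heat equation, constructed by Bricmont and Kupiainen \cite{BK} and Merle and Zaag \cite{MZ}. From Hou, Nguyen and Wang \cite{HNW} we take the idea of using a separate length scale in each direction, fixed by vanishing conditions at the origin, and of combining a singularly weighted estimate with a high order energy estimate. In their setting the different length scales become asymptotically equal, whereas here they must remain far apart. The analytic norms in section 6 are of the kind used for boundary layers by Sammartino and Caflisch \cite{SC}.

\section{Definitions}

\begin{definition}
Let $L^2_{st}=\{\nabla_{sym}u:u\in\dot H^1(\R^3;\R^3),\ \nabla\cdot u=0\}$. A mild solution of \eqref{model} is a function $S\in C([0,T_{max});L^2_{st})$ that satisfies Duhamel's formula for \eqref{model}, with $u=-2\divr(-\Delta)^{-1}S$ and $\omega=\nabla\times u$. We always take $T_{max}$ to be maximal, and blowup means that $T_{max}<+\infty$.
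\end{definition}

We regard functions of $(r,z)$ as functions on $\R^4\times\R$ that are radial in the first four variables. Rescaled coordinates will be written $y=(Y,Z)$, with dual variables $\xi=(\eta,\zeta)$, and $e$ is the last coordinate vector. We write $\jp\xi=(1+|\xi|^2)^{1/2}$.

\begin{definition}
For functions on $\R^5$ that vanish at infinity, let
\[
\|f\|_X^2=\|\nabla f\|_{L^2}^2+\|\nabla^{10}f\|_{L^2}^2,\qquad
\|f\|_\M=\int_{\R^4}\big\|\jp\xi^7\hat f(\eta,\cdot)\big\|_{L^2_\zeta}\diff\eta .
\]
\end{definition}

The space $X$ is an algebra. Since $|\eta|^{-1}\jp\eta^{-2}\in L^2(\R^4)$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{embed}
\|f\|_{C^6}\le C\|f\|_\M\le C\|f\|_X,\qquad
\int_{\R^4}\sup_\zeta\jp\xi^7|\widehat{f_1f_2}|\diff\eta\le C\|f_1\|_\M\|f_2\|_\M .
\end{equation}

\begin{definition}
For $0<\eps\le1$, let $\nabla_\eps=(\eps\nabla_Y,\partial_Z)$, with associated divergence $\divr_\eps$ and Laplacian $\Delta_\eps$. Let $|\xi|_\eps^2=\eps^2|\eta|^2+\zeta^2$, and let $Q=\nabla_\eps\Delta_\eps^{-1}\divr_\eps$. Finally, let
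\[
\Phi(y)=\frac1{1+|y|^2},\qquad\text{so that}\qquad\Phi+\frac12y\cdot\nabla\Phi=\Phi^2 .
\]
\end{definition}

Constants $c,C$ are absolute unless we say otherwise, and $\varpi(\eps)$ denotes any absolute nondecreasing function that tends to $0$ as $\eps\to0$. The symbol of $Q$ is an orthogonal projection, and the symbol of $(Q-1)e$ has length $\eps|\eta|/|\xi|_\eps$. Since $\Phi\in X$, dominated convergence gives
\begin{equation}\label{Qsmall}
\|(Q-1)(\Phi e)\|_X+\|(Q-1)(\Phi^2e)\|_X\le\varpi(\eps).
\end{equation}

\section{Some properties of the model equations}

We first record the local theory. We will use the following identity, proved in \cite{MillerModel} for all strains in $L^3$:
\begin{equation}\label{cubic}
\jp{S^2,S}=3\int\det(S)=-\frac34\jp{S,\omega\otimes\omega}.
\end{equation}

\begin{proposition}\label{local}
For $a,\mu\in\R$ and $S^0\in L^2_{st}$, equation \eqref{model} has a unique mild solution, and $T_{max}\ge c_{a,\mu}\|S^0\|_{L^2}^{-4}$. For each $k$, the solution is $C^1$ in $t>0$ with values in $H^k$, and $S(t)\in H^k$ depends continuously on $S^0\in L^2_{st}$. If $S^0\in H^\infty$, this regularity holds up to $t=0$. The identity \eqref{enstrophy} holds, and $L^2_{sym}$ is invariant.
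\end{proposition}

\begin{proof}
The fixed point and smoothing arguments are those of Fujita and Kato, carried out for $a=0$ in \cite{MillerModel,MillerInteraction}. They rest on the bound $Ct^{-3/4}\|S\|_{L^2}^2$ for the $L^2$ norm of $e^{t\Delta}$ applied to the nonlinearity. The advection term $\divr(u\otimes S)$ obeys the same bound, since $\|u\otimes S\|_{L^{3/2}}\le C\|S\|_{L^2}^2$. The identity \eqref{enstrophy} follows from \eqref{cubic}. The invariance follows from uniqueness, because \eqref{model} commutes with rotations and reflections.
\end{proof}

For $S\in L^2_{sym}$, write $\omega=rg\,e_\phi$, where $e_\phi$ is the azimuthal unit vector. The usual Biot--Savart law for such flows is
\[
\psi=\Delta^{-1}g\ \text{ on }\R^5,\qquad w=\partial_z\psi,\qquad u_r=rw,\qquad u_z=-2\psi-r\partial_r\psi .
\]
Here $g$ and $\psi$ are odd in $z$. The Laplacian of $\R^3$ acts on $rge_\phi$ as the Laplacian of $\R^5$ acts on $g$. Hence
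\begin{equation}\label{isometry}
\|g\|_{\dot H^k(\R^5)}^2=\pi\|\omega\|_{\dot H^k(\R^3)}^2=2\pi\|S\|_{\dot H^k(\R^3)}^2 ,
\end{equation}
and $\|\nabla\psi\|_X$ is equivalent to $\|S\|_{H^9}$.

\begin{proposition}
For smooth solutions in $L^2_{sym}$, equation \eqref{model} is equivalent to
\begin{equation}\label{geq}
\partial_tg=\Delta g+(\mu-a)wg+(1-\mu)\partial_z(-\Delta)^{-1}(g^2)-a\,u\cdot\nabla g .
\end{equation}
\end{proposition}

\begin{proof}
Let $\varphi$ be a divergence free test field and $M=\nabla_{sym}\varphi$. For every vector field $b$ we have $\jp{\nabla_{sym}b,M}=\frac12\jp{\curl b,\curl\varphi}$. Differentiating \eqref{cubic} in the direction $\varphi$ gives
\[
\jp{S^2+\tfrac14\omega\otimes\omega,M}=-\tfrac12\jp{S\omega,\curl\varphi}.
\]
Now take $b=(u\cdot\nabla)u$. Its symmetric gradient is $(u\cdot\nabla)S+S^2+\frac14\omega\otimes\omega-\frac14|\omega|^2I$, and its curl is $(u\cdot\nabla)\omega-S\omega$. Therefore $\jp{(u\cdot\nabla)S,M}=\frac12\jp{(u\cdot\nabla)\omega,\curl\varphi}$. Also $\jp{\omega\otimes\omega,M}=-\jp{(\omega\cdot\nabla)\omega,\varphi}$. Thus \eqref{model} says that, up to a gradient,
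\[
\partial_t\omega-\Delta\omega=\mu S\omega-a(u\cdot\nabla)\omega-(1-\mu)\curl(-\Delta)^{-1}\big((\omega\cdot\nabla)\omega\big).
\]
In our class, $S\omega=w\omega$, $(u\cdot\nabla)\omega=r(u\cdot\nabla g+wg)e_\phi$ and $(\omega\cdot\nabla)\omega=-rg^2e_r$. Every term in the last display is then azimuthal and divergence free, so the gradient vanishes. This gives \eqref{geq}.
\end{proof}

We now rescale. Suppose that $\mu>a$, that $w(0,t)>0$, and that the Hessian of $w$ at the origin is negative definite. Then there are unique $\lambda,\ell_r,\ell_z>0$ such that, if
\[
\psi(r,z,t)=\frac{2\lambda\ell_z}{\mu-a}\Psi(Y,Z,s),\qquad|Y|=\frac r{\ell_r},\qquad Z=\frac z{\ell_z},\qquad\frac{\diff s}{\diff t}=\lambda,\qquad s(0)=0,
\]
then $W=\partial_Z\Psi$ agrees with $\Phi$ to second order at $y=0$. A dot denotes $\diff/\diff s$. Set
\begin{gather*}
\eps=\frac{\ell_z}{\ell_r},\qquad\nu=\frac1{\lambda\ell_z^2},\qquad\kappa=\frac{2(1-\mu)}{\mu-a},\qquad\alpha=\frac{2a}{\mu-a},\\
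b_0=\frac{\dot\lambda}\lambda,\qquad b_r=-\frac{\dot\ell_r}{\ell_r},\qquad b_z=-\frac{\dot\ell_z}{\ell_z},\qquad\D=\partial_s+b_rY\cdot\nabla_Y+b_zZ\partial_Z,\\
V=\nabla_\eps\Psi,\qquad G=\Delta_\eps\Psi,\qquad v=(YW,\,-2\Psi-Y\cdot\nabla_Y\Psi).
\end{gather*}
The perturbation of the profile is
\[
U=V-\Phi e=(U',h),\qquad U'=\eps\nabla_Y\Psi,\qquad h=W-\Phi .
\]
By symmetry, $h=O(|y|^4)$ at the origin. Apply $\nabla\Delta^{-1}$ to \eqref{geq} and use $wg=\divr(w\nabla\psi-\frac12|\nabla\psi|^2e)$. In the new variables we obtain
\begin{equation}\label{Veq}
(\D+b_0)V=\nu\Delta_\eps V+Q\big(2WV-|V|^2e\big)+\kappa Q\big(e(-\Delta_\eps)^{-1}G^2\big)-\alpha\nabla_\eps\Delta_\eps^{-1}(v\cdot\nabla G).
\end{equation}
The last component of \eqref{Veq} is
\begin{equation}\label{Weq}
(\D+b_0)W=W^2+\E,\qquad\E=\nu\Delta_\eps W+\Pi_1+\Pi_2+\Pi_3+\Pi_4,
\end{equation}
where
\begin{align*}
\Pi_1&=-\eps^2\Delta_Y\Delta_\eps^{-1}(W^2),&
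\Pi_2&=-\kappa\,\partial_Z^2\Delta_\eps^{-2}(G^2),\\
\Pi_3&=2\eps\,\partial_Z\Delta_\eps^{-1}\divr_Y(WU')-\partial_Z^2\Delta_\eps^{-1}|U'|^2,&
\Pi_4&=-\alpha\,\partial_Z\Delta_\eps^{-1}(v\cdot\nabla G).
\end{align*}
Evaluating \eqref{Weq} and its second derivatives at the origin gives
\begin{equation}\label{mod}
b_0=1+\E(0),\qquad b_r=\tfrac12-\tfrac12\E(0)-\tfrac14\partial_{Y_1}^2\E(0),\qquad b_z=\tfrac12-\tfrac12\E(0)-\tfrac14\partial_Z^2\E(0).
\end{equation}
The small parameters of the problem are
\[
A=\frac{3\pi}4\eps,\qquad B=\frac{\pi\kappa}{48\eps},\qquad D=8\nu,\qquad\theta=A+|B|+D+\|\Pi_4\|_{C^4}.
\]
Note that $m=\sqrt{A|B|}=\frac\pi8\sqrt{|\kappa|}$ does not depend on time. We put $n=\|U\|_X$ if $\kappa\ne0$, and $n=\|U\|_\M$ if $\kappa=0$.

\begin{proposition}\label{Modulation}
Suppose $\eps\le1$ and $n\le1$. Then
\begin{equation}\label{Ebound}
\|U'\|_{L^\infty}\le C\eps^{1/2},\qquad\|\E\|_{C^4}+|b_0-1|+|b_r-\tfrac12|+|b_z-\tfrac12|\le C\theta,
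\end{equation}
and
\begin{equation}\label{ODE}
\frac{\dot A}A=\frac12D-\frac54A+\frac34B+e_1,\qquad\frac{\dot D}D=-D+2A-2B+e_2,
\end{equation}
where $|e_1|+|e_2|\le C\big(n^{1/2}+\varpi(\eps)\big)(A+|B|+D)+C\|\Pi_4\|_{C^4}$.
\end{proposition}

\begin{proof}
We begin with $\Pi_3$. We have $\zeta\widehat{U'}=\eps\eta\widehat W$. Apply Carlson's inequality $\|f\|_{L^1(\R)}^2\le2\pi\|f\|_{L^2}\|\zeta f\|_{L^2}$ to $\jp\xi^5\widehat{U'}(\eta,\cdot)$ and integrate in $\eta$. This gives
\[
J:=\int\jp\xi^5|\widehat{U'}|\diff\xi\le C\eps^{1/2}\|U\|_\M^{1/2}\|W\|_\M^{1/2}\le C(\eps n)^{1/2},
\]
which proves the bound on $U'$. The symbol of $\partial_Z^2\Delta_\eps^{-1}$ is bounded by $1$. The symbol of $\eps\partial_Z\Delta_\eps^{-1}\divr_Y$ is bounded by $\eps|\eta|/|\xi|_\eps$, whose $L^2_\zeta$ norm is $(\pi\eps|\eta|)^{1/2}$. By Young's inequality,
\[
\|\Pi_3\|_{C^4}\le C\eps^{1/2}\|W\|_\M J+CJ^2\le C\eps n^{1/2}.
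\]

The operators in $\Pi_1$ and $\Pi_2$ have symbols $-\eps^2|\eta|^2|\xi|_\eps^{-2}$ and $\kappa\zeta^2|\xi|_\eps^{-4}$. With $\zeta=\eps|\eta|p$,
\begin{equation}\label{symbols}
\frac{\eps^2|\eta|^2}{|\xi|_\eps^2}\diff\zeta=\eps|\eta|\frac{\diff p}{1+p^2},\qquad
\frac{\zeta^2}{|\xi|_\eps^4}\diff\zeta=\frac1{\eps|\eta|}\frac{p^2\diff p}{(1+p^2)^2}.
\end{equation}
The two integrals in $p$ equal $\pi$ and $\frac\pi2$. By \eqref{embed}, the first operator applied to a product $f_1f_2$ has $C^4$ norm at most $C\eps\|f_1\|_\M\|f_2\|_\M$. For the second, we use $\jp\xi^9|\widehat{f_1f_2}|\le C\|f_1\|_{H^9}\|f_2\|_{H^9}$ and $|\eta|^{-1}\jp\eta^{-5}\in L^1(\R^4)$, and obtain the bound $C|B|\|f_1\|_{H^9}\|f_2\|_{H^9}$. Since $G-\partial_Z\Phi=\divr_\eps U$, we have $\|G-\partial_Z\Phi\|_{H^9}\le C\|U\|_X$. Together with \eqref{embed} and \eqref{mod}, these bounds prove \eqref{Ebound}. They also show that replacing $(W,G)$ by $(\Phi,\partial_Z\Phi)$ changes $\nu\Delta_\eps W+\Pi_1+\Pi_2$ by at most $Cn(A+|B|+D)$ in $C^4$.

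Make this replacement, and let $\Lambda=(-\Delta_Y)^{1/2}$. For almost every $\eta$, the transforms of $\Phi^2$ and $(\partial_Z\Phi)^2$ are continuous in $\zeta$, being integrals of convolutions of $L^2_\zeta$ functions. By \eqref{symbols} and dominated convergence, as $\eps\to0$,
\[
\frac1\eps\Pi_1\to-\frac12\Lambda\int\Phi^2\diff Z,\qquad\frac\eps\kappa\Pi_2\to\frac14\Lambda^{-1}\int(\partial_Z\Phi)^2\diff Z
\]
at the origin, together with all derivatives of order at most two. The limits do not depend on $Z$. We compute
\[
\int\Phi^2\diff Z=\frac\pi2\jp Y^{-3},\qquad\int(\partial_Z\Phi)^2\diff Z=\frac\pi4\jp Y^{-5},\qquad\Lambda\jp Y^{-3}=3\jp Y^{-5}.
\]
The last identity holds because $(|Y|^2+(1+p)^2)^{-3/2}$ is the harmonic extension of $\jp Y^{-3}$ to $p>0$.

It follows that, up to errors of the size allowed for $e_1$ and $e_2$, the function $\E$ has the same Taylor polynomial of degree two at the origin as
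\[
\tfrac18D\,\partial_Z^2\Phi-A\jp Y^{-5}+B\jp Y^{-3}.
\]
Up to such errors,
\[
\E(0)=-\tfrac14D-A+B,\qquad\partial_Z^2\E(0)=3D,\qquad\partial_{Y_1}^2\E(0)=D+5A-3B.
\]
Since $\dot A/A=b_r-b_z$ and $\dot D/D=2b_z-b_0$, the system \eqref{ODE} follows from \eqref{mod}.
\end{proof}

The vanishing of $h$ at the origin yields a stability estimate in $L^\infty$.

\begin{proposition}\label{Pointwise}
If $n$ and $\theta$ are smaller than an absolute constant on $[0,s]$, then
\[
\|h(s)\|_{L^\infty}\le Ce^{-s/2}n(0)+C\int_0^se^{-(s-s')/2}\theta(s')\diff s'.
\]
\end{proposition}

\begin{proof}
By \eqref{Weq},
\[
(\D+b_0)h=(2\Phi+h)h+f,\qquad f=\E+\Phi^2-(\D+b_0)\Phi .
\]
By \eqref{Ebound}, $\|f\|_{C^4}\le C\theta$. By \eqref{mod} and symmetry, $f=O(|y|^4)$ at the origin. Let $\chi=|y|^4\Phi^2\le1$, which is comparable to $\min(|y|^4,1)$. Then $|f|\le C\theta\chi$ and $|h(0)|\le Cn(0)\chi$.

The functions $Y\cdot\nabla_Y\chi/\chi$ and $Z\partial_Z\chi/\chi$ are nonnegative, and their sum is $4\Phi$. Therefore $\D\chi/\chi=2\Phi+O(\theta)$, and
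\[
\D(h/\chi)=\big(-1+h+O(\theta)\big)\,h/\chi+f/\chi\qquad(y\ne0).
\]
The coefficient is at most $-\frac12$, and we integrate along the characteristics of $\D$.
\end{proof}

Next we find a trapping region for \eqref{ODE}. Recall that $B$ is a function of $A$. For $A_0>0$, let
\[
\mathcal R=\Big\{0<A<A_0,\quad0<D<\tfrac94A_0,\quad|B|<4A,\quad D>-\tfrac94B\Big\}.
\]
In $\mathcal R$ we have $|B|\le2m\le4A$.

\begin{proposition}\label{Trap}
Suppose $m\le10^{-3}A_0$, and suppose that \eqref{ODE} holds with
\[
|e_1|,\,|e_2|\le10^{-3}(A+|B|+D)+\gamma,
\]
where $\gamma\le10^{-3}A_0$, and $\gamma=0$ if $m\ne0$. Then $(A,D)$ cannot leave $\mathcal R$ in finite time.
\end{proposition}

\begin{proof}
In $\mathcal R$, the logarithmic derivatives of $A$ and $D$ are bounded, so neither reaches zero. On the closure of $\mathcal R$ we have $|B|\le0.002A_0$ and $|e_i|\le0.005A_0$. If $A=A_0$, then $\dot A/A\le(-\frac18+0.01)A_0<0$. If $D=\frac94A_0$, then $\dot D/D\le(-\frac14+0.01)A_0<0$.

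The other faces matter only if $m\ne0$, in which case $\gamma=0$. If $B=4A$, then $\dot A/A=\frac12D+\frac74A+e_1>0$. If $B=-4A$, then $D\ge9A$, and $\dot A/A=\frac12D-\frac{17}4A+e_1>0$. In both cases $|B|/A=m^2/A^2$ is decreasing. Finally, if $D=-\frac94B$, then
\[
\frac{\diff}{\diff s}\log\frac D{|B|}=\frac{\dot D}D+\frac{\dot A}A=\frac18|B|+\frac34A+e_1+e_2>0 .\qedhere
\]
\end{proof}

\section{Finite-time blowup without advection}

In this section $a=0$, so that $\Pi_4=0$. We need one more estimate, which recovers the derivatives lost in Proposition \ref{Pointwise}.

\begin{proposition}\label{Energy}
If $\|U\|_X$ and $\theta$ are smaller than an absolute constant, and $|B|\le4A$, then
\[
\frac{\diff}{\diff s}\|U\|_X\le-\frac16\|U\|_X+C\|h\|_{L^\infty}+C\theta+\varpi(\eps).
\]
\end{proposition}

\begin{proof}
By \eqref{Veq},
\[
(\D+b_0)U-\nu\Delta_\eps U=2Q(\Phi U)+Q\big(2hU-|U|^2e\big)+R_1+R_2,
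\]
where
\[
R_1=(Q-1)(\Phi^2e)+\big(\Phi^2-(\D+b_0)\Phi+\nu\Delta_\eps\Phi\big)e,\qquad R_2=\kappa Q\big(e(-\Delta_\eps)^{-1}G^2\big).
\]
The quadratic term has $X$ norm at most $C\|U\|_X^2$. By \eqref{Qsmall} and \eqref{Ebound}, $\|R_1\|_X\le\varpi(\eps)+C\theta$.

To estimate $R_2$, let $\Theta(\eta)=\sup_\zeta\jp\xi^9|\widehat{G^2}|$. This is bounded by a constant times the convolution in $\eta$ of $\|\jp\xi^9\hat G\|_{L^2_\zeta}\in L^2$ and $\|\hat G\|_{L^2_\zeta}\in L^1\cap L^2$. Hence $\|\Theta\|_{L^2\cap L^\infty}\le C\|G\|_{H^9}^2\le C$. Since $\int|\xi|^2|\xi|_\eps^{-4}\diff\zeta\le\pi\eps^{-3}|\eta|^{-1}$, we find
\[
\|R_2\|_X^2\le C\kappa^2\eps^{-3}\int_{\R^4}|\eta|^{-1}\Theta^2\diff\eta\le CB^2\eps^{-1}\le C\eps .
\]

For the linear term, we claim that for every $\gamma>0$,
\begin{equation}\label{compact}
\|\nabla(\Phi U)\|_{L^2}+\|\nabla^{10}(\Phi U)-\Phi\nabla^{10}U\|_{L^2}\le\gamma\|U\|_X+C_\gamma\|U\|_{L^\infty}.
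\end{equation}
The terms in which $U$ is not differentiated are bounded by $C\|U\|_{L^\infty}$. Every other term is a derivative of $U$ of order between $1$ and $9$, multiplied by a bounded function that tends to zero at infinity. Outside a large ball such a term is small compared with $\|U\|_X$. Inside the ball we interpolate between $L^\infty$ and $H^{10}$. This proves \eqref{compact}.

Now take the inner product of the equation with $U$ in $\dot H^k(\R^5)$, for $k=1$ and $k=10$. This is justified because $U$ is a rescaling of a $C^1$ curve in $X$. The viscous term has a favorable sign. The dilation terms and $b_0$ give damping at the rate
\[
1+\frac12\Big(k-\frac52\Big)-C\theta=\frac k2-\frac14-C\theta .
\]
For $k=1$ this is $\frac14-C\theta$. For $k=10$ it exceeds $4$, which absorbs the term $2\Phi\nabla^{10}U$. We conclude by using \eqref{compact} with a small $\gamma$, and $\|U\|_{L^\infty}\le\|h\|_{L^\infty}+C\eps^{1/2}$.
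\end{proof}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem \ref{Main}]
We choose small constants in the order $\rho$, $\rho_0$, $A_0$, $\delta$, each depending on the previous ones. In particular, $m\le10^{-3}A_0$. Call a strain in $L^2_{sym}\cap H^\infty$ admissible if its rescaling is defined and
\begin{equation}\label{admissible}
\|U\|_X<\rho_0,\qquad\tfrac25A_0<A<\tfrac35A_0,\qquad A<D<2A .
\end{equation}
These conditions are open in $H^9$, and they imply $(A,D)\in\mathcal R$.

Admissible strains exist. Choose provisional scales with $A=\frac12A_0$ and $D=\frac34A_0$, and take $V=Q(\Phi e)$, that is, $G=\partial_Z\Phi$. By \eqref{Qsmall}, $V\to\Phi e$ in $X$ as $A_0\to0$, and so $W\to\Phi$ in $C^2$. The true values of $\lambda,\ell_r,\ell_z$ therefore differ from the provisional ones by factors that tend to $1$. Dilations act continuously on $X$, so \eqref{admissible} holds for small $A_0$. By density, there are also admissible strains with $u\in C_c^\infty$.

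Let $\mathcal O$ be the set of data in $L^2_{sym}$ whose solution is admissible at some positive time. By Proposition \ref{local}, $\mathcal O$ is open and contains every admissible strain. After translating in time, it suffices to treat admissible data.

Consider the maximal interval on which the rescaling is defined, $\|U\|_X<\rho$, and $(A,D)\in\mathcal R$. On this interval $\theta\le4A_0$. For small $\rho$ and $A_0$, Proposition \ref{Modulation} shows that Proposition \ref{Trap} applies with $\gamma=0$. Propositions \ref{Pointwise} and \ref{Energy} give
\[
\|U(s)\|_X\le C\rho_0+\varpi(A_0)<\rho/2 .
\]
On bounded intervals of $s$, the scales $\lambda,\ell_r,\ell_z$ are bounded above and below by \eqref{Ebound}. Hence the rescaling remains defined and $E$ remains bounded there. By Proposition \ref{local}, our interval is all of $0\le s<+\infty$.

By \eqref{Ebound}, $b_0=1+O(A_0)$. Thus $\lambda\to+\infty$, and $T=\int_0^\infty\lambda^{-1}\diff s$ is finite. Since $\frac{\diff}{\diff t}\lambda^{-1}=-b_0$,
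\begin{equation}\label{lambda}
\frac1{\lambda(t)}=\int_t^Tb_0\diff t'=\big(1+O(A_0)\big)(T-t).
\end{equation}
Finally, $S(0,t)=w(0,t)\diag(1,1,-2)$ and $w(0,t)=2\lambda/(\mu-a)$. This proves \eqref{typeI}, and therefore $T_{max}=T$.
\end{proof}

The rates now follow from a closer look at \eqref{ODE}.

\begin{proof}[Proof of Theorem \ref{Rates}]
By \eqref{isometry} and the definition of the rescaling,
\begin{equation}\label{Eformula}
E=\frac2{\pi\mu^2}\,\lambda^{1/2}\nu^{-3/2}\eps^{-4}\|G\|_{L^2}^2 .
\end{equation}
Here $\|G-\partial_Z\Phi\|_{L^2}\le C\|U\|_X$ and $\|\partial_Z\Phi\|_{L^2}^2=\pi^3/3$.

If $\mu>1$, then $B<0$. In $\mathcal R$ we then have $m/2<A<A_0$ and $m^2/A_0<D<\frac94A_0$. The claim follows from \eqref{lambda} and \eqref{Eformula}.

Now let $\mu\le1$, so that $B\ge0$. The ratio $q=D/A$ satisfies
\begin{equation}\label{ratio}
\frac{\dot q}q=\Big(\frac{13}4-\frac32q\Big)A-\frac{11}4B+e_2-e_1 .
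\end{equation}
This is negative when $q=\frac94$, and $q(0)<2$. Hence $q<\frac94$ for all $s$, and \eqref{ODE} gives
\begin{equation}\label{Adecay}
\dot A\le m^2-\tfrac1{10}A^2 .
\end{equation}

If $\mu<1$, it follows that $m/2<A\le4m$ and $2m\le A+B\le6m$ for large $s$. Moreover,
\[
\frac{\diff}{\diff s}\log(A^2D)=-\frac12(A+B)+2e_1+e_2\in\Big[-(A+B),-\frac14(A+B)\Big].
\]
Thus $e^{-7ms}\le\nu\le e^{-ms/3}$ for large $s$. Since $L/2\le s\le2L$ for large $s$, and $m$ is comparable to $\sqrt{1-\mu}$, the claim follows from \eqref{Eformula}.

If $\mu=1$, then $m=B=0$, and \eqref{Adecay} gives $\theta\to0$. By Propositions \ref{Pointwise} and \ref{Energy}, $\|U\|_X\to0$. Proposition \ref{Modulation} then gives $e_1,e_2=o(A)$. Since $\dot A\ge-2A^2$, we have $\int_0^\infty A\diff s=+\infty$, and so \eqref{ratio} implies $q\to\frac{13}6$. Therefore
\[
\frac{\diff}{\diff s}\frac1A=\frac54-\frac q2+o(1)\to\frac16 ,
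\]
so that $A\sim6/s$ and $D\sim13/s$. Since $b_0\to1$, we also have $\lambda\tau\to1$ and $s\sim L$. In terms of the original quantities,
\[
\eps\sim\frac8{\pi L},\qquad\nu\sim\frac{13}{8L},\qquad\ell_z^2\sim\frac8{13}\tau L,\qquad\ell_r^2\sim\frac{\pi^2}{104}\tau L^3 .
\]
Both statements in \eqref{profile} now follow from $\|U\|_X\to0$ and \eqref{Eformula}.
\end{proof}

\section{Finite-time blowup with weak advection}

In this section $\mu=1$, so that $\kappa=B=0$. The advection term loses a derivative, and the norm of $X$ does not control $v$ uniformly in $\eps$. We therefore replace Proposition \ref{Energy} by an estimate in an analytic norm. In such a norm the rescaling damps derivatives of order $k$ at a rate proportional to $k$, and this absorbs the loss.

We return to three dimensions, taking $Y\in\R^2$, and set
\[
\Omega=YG,\qquad F=-\int_Z^\infty G\diff Z'.
\]
Then $V=Q(Fe)$ on $\R^5$, while on $\R^3$ we have $v=(\partial_Z,-\divr_Y)\Delta_\eps^{-1}\Omega$. Equation \eqref{geq} becomes
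\begin{equation}\label{Oeq}
(\D+b_0+b_z-b_r)\Omega-\nu\Delta_\eps\Omega=2W\Omega+\alpha(W\Omega-v\cdot\nabla\Omega).
\end{equation}
Let $\tilde f(\eta,Z)$ be the Fourier transform in $Y\in\R^2$, normalized so that products become convolutions. For $\sigma>0$ and $p\in\{1,\infty\}$, define
\[
[f]_1=\iint\jp Z|\tilde f|\diff Z\diff\eta,\qquad[f]_\infty=\int\sup_Z|\tilde f|\diff\eta,\qquad
N_p(f)=\sum_{\beta\in\mathbb N^3}\frac{\sigma^{|\beta|}}{\beta!}[\partial^\beta f]_p ,
\]
summing over components. By the Leibniz rule, $N_1(f_1f_2)\le N_\infty(f_1)N_1(f_2)$. For fields $\Omega=YG$ with $G$ radial in $Y$, odd in $Z$, and $\tilde\Omega\in L^1$, let
\[
\|\Omega\|_\K=N_1(\nabla\Omega),\qquad\|\Omega\|_{\K^+}=N_1(\nabla\Omega)+N_1(\nabla^2\Omega).
\]
The second norm is equivalent to the first with an extra factor $1+|\beta|$ in the sum.

We fix $\sigma$ by looking at the profile $\bar\Omega=Y\partial_Z\Phi$. For $t_0\ge0$, let
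\[
\Phi_{t_0}=\int_{t_0}^\infty e^{-t(1+|y|^2)}\diff t,\qquad
\bar\Omega_{t_0}=Y\partial_Z\Phi_{t_0}=\int_{t_0}^\infty e^{-t}\,\Gamma(\sqrt t\,y)\diff t,\qquad\Gamma=-2YZe^{-|y|^2}.
\]
Then $\Phi_0=\Phi$, and $\Phi_{t_0}$ is a Schwartz function for $t_0>0$. Since $[\partial^\beta\nabla\Gamma]_1\le C^{|\beta|+1}\sqrt{\beta!}$, scaling gives
\[
\|\Gamma(\sqrt t\,\cdot)\|_\K\le C(1+t^{-1/2})e^{C\sigma^2t}.
\]
The same holds for $Y\cdot\nabla_Y\Gamma$ and $Z\partial_Z\Gamma$. We can therefore fix $\sigma$ so small that $\bar\Omega$, $Y\cdot\nabla_Y\bar\Omega$ and $Z\partial_Z\bar\Omega$ lie in $\K$, and $\bar\Omega_{t_0}\to\bar\Omega$ in $\K$ as $t_0\to0$, even with $2\sigma$ in place of $\sigma$.

\begin{proposition}\label{Analytic}
For $0<\eps\le1$, and for every function $P$ of $(|Y|,Z)$ that is even in $Z$,
\begin{gather}
N_\infty(v)+N_\infty(\nabla(YW))+N_\infty(\nabla(YF))\le C\|\Omega\|_\K,\qquad N_\infty(\nabla v)\le C\|\Omega\|_{\K^+},\label{BS}\\
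N_\infty\big(\nabla(Y(W-F))\big)\le C\eps\|\Omega\|_{\K^+},\qquad\|W-F\|_{L^\infty}\le C\eps\|\Omega\|_\K,\label{thin}\\
\|P\Omega\|_\K\le CN_\infty(\nabla(YP))\|\Omega\|_\K,\qquad\|v\cdot\nabla\Omega\|_\K\le C\|\Omega\|_\K\|\Omega\|_{\K^+},\label{products}\\
\|W\|_\M\le\|F\|_\M\le C\sum_{|\beta|\le7}[\partial^\beta\nabla\Omega]_1,\qquad\|\Pi_4\|_{C^4}\le C|\alpha|\|\Omega\|_\K^2.\label{toM}
\end{gather}
\end{proposition}

\begin{proof}
For fixed $\eta$, the maps from $\Omega$ to $\Delta_\eps^{-1}\Omega$, $YW$ and $YF$ are convolutions in $Z$ with the kernels
\[
-\frac{e^{-\eps|\eta||Z|}}{2\eps|\eta|},\qquad\frac12\sgn(Z)e^{-\eps|\eta||Z|},\qquad\frac12\sgn(Z).
\]
The first is Lipschitz with constant $\frac12$. The other two are bounded by $\frac12$, and their difference is Lipschitz with constant $\frac12\eps|\eta|$. Let $f$ be $\Omega$ or any of its derivatives. Then $\int\tilde f\diff Z=0$, so convolution of $\tilde f$ with a kernel of Lipschitz constant $K$ is bounded by $K\int|Z||\tilde f|\diff Z$. Also $\int|\tilde f|\diff Z\le\int|Z||\partial_Z\tilde f|\diff Z$. Summing over derivatives gives \eqref{BS} and the first bound in \eqref{thin}. We also obtain $[\nabla(Y(W-F))]_\infty\le C\eps[\nabla^2\Omega]_1\le C\eps\|\Omega\|_\K$.

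Any function $P$ that is radial in $Y$ satisfies
\[
P(Y,Z)=\int_0^1t\,\big(\divr_Y(YP)\big)(tY,Z)\diff t .
\]
Dilations in $Y$ preserve $[\,\cdot\,]_p$. Therefore
\begin{equation}\label{Hardy}
[P]_p\le[\nabla(YP)]_p,\qquad N_p(P)\le N_p(\nabla(YP)).
\end{equation}
This gives the second bound in \eqref{thin}, and also $N_1(G)\le\|\Omega\|_\K$. The first bound in \eqref{products} now follows from
\[
\partial_j(P\Omega)=P\partial_j\Omega+\big(\partial_j(YP)-P\partial_jY\big)G .
\]
The second follows from \eqref{BS} and the product rule.

For \eqref{toM}, note that $W=\partial_Z^2\Delta_\eps^{-1}F$, so $\|W\|_\M\le\|F\|_\M$. By the Bessel function formula for radial Fourier transforms, $|\widetilde{YF}|$ is a constant times $|\eta|$ times the modulus of the transform of $F$ in $Y\in\R^4$. Hence
\[
\|F\|_\M\le C\sum_{j+k\le7}\int_{\R^2}|\eta|^{j+1}\big\|\partial_Z^k\widetilde{YF}\big\|_{L^2_Z}\diff\eta .
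\]
Since $\partial_Z^k\tilde\Omega$ has mean zero, its primitive $\partial_Z^k\widetilde{YF}$ is bounded in both $L^1_Z$ and $L^\infty_Z$ by $\int\jp Z|\partial_Z^k\tilde\Omega|\diff Z$. This proves the first part of \eqref{toM}. Finally, $\Pi_4$ is the function $W$ associated with the field $-\alpha Y(v\cdot\nabla G)=\alpha(W\Omega-v\cdot\nabla\Omega)$. We bound this field by \eqref{products} with $\sigma/2$ in place of $\sigma$, and apply the first part of \eqref{toM}.
\end{proof}

Write $\Xi=\Omega-\bar\Omega$ and $H=F-\Phi$, so that $\Xi=Y\partial_ZH$. Since $U=Q(He)+(Q-1)(\Phi e)$, we see from \eqref{toM} and \eqref{Qsmall} that
\begin{equation}\label{nbound}
n\le C\|\Xi\|_\K+\varpi(\eps).
\end{equation}

\begin{proposition}\label{AnalyticEnergy}
If $\|\Xi\|_\K$, $\theta$ and $|\alpha|$ are smaller than an absolute constant, then
\[
\frac{\diff}{\diff s}\|\Xi\|_\K\le-c\|\Xi\|_\K+C\big(\|h\|_{L^\infty}+\theta+|\alpha|\big).
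\]
\end{proposition}

\begin{proof}
The profile satisfies $\bar\Omega+\frac12y\cdot\nabla\bar\Omega=2\Phi\bar\Omega$. By \eqref{Oeq},
\begin{multline}\label{Xieq}
(\D+b_0+b_z-b_r)\Xi-\nu\Delta_\eps\Xi\\
=2(\Phi\Xi+H\bar\Omega)+2H\Xi+2(W-F)\Omega+\alpha(W\Omega-v\cdot\nabla\Omega)+R,
\end{multline}
where $R=\nu\Delta_\eps\bar\Omega+2\Phi\bar\Omega-(\D+b_0+b_z-b_r)\bar\Omega$. By \eqref{Ebound}, $\|R\|_\K\le C\theta$.

Apply $\partial^\beta\partial_j$ to \eqref{Xieq}. The zeroth order coefficient on the left becomes $\frac12(3+|\beta|)+O((1+|\beta|)\theta)$. In the norm $[\,\cdot\,]_1$, the dilation in $Y$ contributes no growth. The dilation in $Z$ contributes at most $2b_z$, since $(Z\jp Z)'\le2\jp Z$. The viscous term contributes at most $\nu$, since $\jp Z''\le1$. The net damping rate is at least $\frac13(1+|\beta|)$. Summing over $\beta$ and $j$, we find that for some $c_0>0$,
\[
\frac{\diff}{\diff s}\|\Xi\|_\K\le-c_0\|\Xi\|_{\K^+}+\|\text{right side of \eqref{Xieq}}\|_\K .
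\]
By Proposition \ref{Analytic}, all terms on the right side except the first are bounded in $\K$ by
\[
C\|\Xi\|_\K^2+C(\eps+|\alpha|)(1+\|\Xi\|_{\K^+})+C\theta .
\]
By \eqref{thin}, $\|H\|_{L^\infty}\le\|h\|_{L^\infty}+C\eps$. It is therefore enough to show that for every $\gamma>0$,
\begin{equation}\label{compact2}
\|\Phi\Xi+H\bar\Omega\|_\K\le\gamma\|\Xi\|_{\K^+}+C_\gamma\|H\|_{L^\infty}.
\end{equation}

By \eqref{BS} and \eqref{products}, replacing $(\Phi,\bar\Omega)$ by $(\Phi_{t_0},\bar\Omega_{t_0})$ changes the left side by at most $C\|\bar\Omega-\bar\Omega_{t_0}\|_\K\|\Xi\|_\K$. Fix $t_0>0$ so that this is at most $\frac\gamma3\|\Xi\|_\K$, and let
\[
f=\Phi_{t_0}\Xi+H\bar\Omega_{t_0}=Y\partial_Z(\Phi_{t_0}H).
\]
Inserting the factor $1+|\beta|$ in the Leibniz rule gives $\|f\|_{\K^+}\le C\|\Xi\|_{\K^+}$. Hence, for a large integer $K$, the terms of $\|f\|_\K$ with $|\beta|>K$ sum to at most $\frac\gamma3\|\Xi\|_{\K^+}$.

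For the remaining terms we use $[f_1]_1\le C\int\jp Z\|f_1(\cdot,Z)\|_{H^2(\R^2)}\diff Z$. Since $\Phi_{t_0}$ is a Schwartz function, these terms sum to at most $C_{K,t_0}\|H\|_{C^{K+4}}$. By \eqref{BS} and \eqref{Hardy}, $\|H\|_{C^{K+5}}\le C_K\|\Xi\|_\K$. Interpolating between $L^\infty$ and $C^{K+5}$ proves \eqref{compact2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Weak}]
Choose small constants $\rho,\rho_0,A_0,\delta$ in this order. With provisional scales such that $A=\frac12A_0$ and $D=\frac34A_0$, take $\Omega=\bar\Omega_{t_0}$ as initial data. The corresponding vorticity is in the Schwartz class. As $t_0,A_0\to0$, we have $W\to\Phi$ in $C^2$ by \eqref{nbound}, so the true scales differ from the provisional ones by factors that tend to $1$. Since $\bar\Omega_{t_0}\to\bar\Omega$ with radius $2\sigma$, we may assume that in the true variables $\|\Xi(0)\|_\K<\rho_0$ and $(A,D)\in\mathcal R$.

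We next check that the solution stays in $\K$. Freeze the scales at some time. In the frozen variables the equation is a heat equation whose nonlinearity is bounded in $\K$ by $C\|\Omega\|_\K\|\Omega\|_{\K^+}$. For $t\le1$, the heat semigroup maps $\K$ to $\K^+$ with norm at most $C_{\nu,\eps}t^{-1/2}$. The contraction principle therefore gives a solution that is continuous in $\K$, with $t^{1/2}\|\Omega\|_{\K^+}$ bounded, for a time depending only on $\|\Omega\|_\K$, $\nu$ and $\eps$. Since $W$ and $v$ are bounded, this solution remains in $L^2$, and by uniqueness it is the mild solution.

While $b_r,b_z>0$, passing from the frozen variables to the current ones is a dilation by factors at most $1$. Such dilations are locally bounded and strongly continuous on $\K$ and $\K^+$. Thus $\|\Xi(s)\|_\K$ is continuous. The same argument, through Duhamel's formula, justifies Proposition \ref{AnalyticEnergy} in integrated form.

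Now consider the maximal interval on which the rescaling is defined, $\|\Xi\|_\K<\rho$, and $(A,D)\in\mathcal R$. On this interval, \eqref{nbound} and \eqref{toM} give
\[
n\le C\rho+\varpi(A_0),\qquad\|\Pi_4\|_{C^4}\le C\delta,\qquad\theta\le4A_0 .
\]
By Proposition \ref{Modulation}, Proposition \ref{Trap} applies with $m=0$ and $\gamma=C\delta$. Propositions \ref{Pointwise} and \ref{AnalyticEnergy} give
\[
\|\Xi(s)\|_\K\le C\rho_0+\varpi(A_0)+C\delta<\rho/2 .
\]
On bounded intervals of $s$, the scales are bounded above and below. Then $\|\nabla u\|_{L^\infty}$ is bounded by \eqref{BS} with radius $\sigma/2$, and $E$ is bounded by \eqref{enstrophy}. Our interval is therefore all of $0\le s<+\infty$. Since $b_0=1+O(A_0)$, we obtain \eqref{lambda} and \eqref{typeI} exactly as in the proof of Theorem \ref{Main}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BK} J. Bricmont and A. Kupiainen, \emph{Universality in blow-up for nonlinear heat equations}, Nonlinearity 7 (1994), 539--575.
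\bibitem{EJ} T. M. Elgindi and I.-J. Jeong, \emph{On the effects of advection and vortex stretching}, Arch. Ration. Mech. Anal. 235 (2020), 1763--1817.
\bibitem{HNW} T. Y. Hou, V. T. Nguyen and Y. Wang, \emph{$L^2$-based stability of blowup with log correction for semilinear heat equation}, arXiv:2404.09410.
\bibitem{HQW} T. Y. Hou, X. Qin and X. Wang, \emph{Exact blowup analysis for the weak-advection Hou--Li model}, arXiv:2606.26658.
\bibitem{HW} T. Y. Hou and Y. Wang, \emph{Blowup analysis for a quasi-exact 1D model of 3D Euler and Navier--Stokes}, Nonlinearity 37 (2024); arXiv:2306.04146.
\bibitem{Lady} O. A. Ladyzhenskaya, \emph{Unique global solvability of the three-dimensional Cauchy problem for the Navier--Stokes equations in the presence of axial symmetry}, Zap. Nauchn. Sem. LOMI 7 (1968), 155--177.
\bibitem{LeiRen} Z. Lei and X. Ren, \emph{Finite-time blowup for Navier--Stokes with smooth forcing}, Parts I and II, arXiv:2609.35406 and arXiv:2611.06869.
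\bibitem{MZ} F. Merle and H. Zaag, \emph{Stability of the blow-up profile for equations of the type $u_t=\Delta u+|u|^{p-1}u$}, Duke Math. J. 86 (1997), 143--195.
\bibitem{MillerStrain} E. Miller, \emph{A regularity criterion for the Navier--Stokes equation involving only the middle eigenvalue of the strain tensor}, Arch. Ration. Mech. Anal. 235 (2020), 99--139.
\bibitem{MillerModel} E. Miller, \emph{Finite-time blowup for a Navier--Stokes model equation for the self-amplification of strain}, Anal. PDE 16 (2023), 997--1032.
\bibitem{MillerInviscid} E. Miller, \emph{Finite-time blowup for the inviscid vortex stretching equation}, arXiv:2208.08974.
\bibitem{MillerInteraction} E. Miller, \emph{On the interaction of strain and vorticity for solutions of the Navier--Stokes equation}, Pure Appl. Anal. 8 (2026), 247--270. The conjecture is stated in section 1 of arXiv:2407.02691.
\bibitem{MS} S. Montgomery-Smith, \emph{Finite time blow up for a Navier--Stokes like equation}, Proc. Amer. Math. Soc. 129 (2001), 3025--3029.
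\bibitem{NP} J. Neustupa and P. Penel, \emph{Anisotropic and geometric criteria for interior regularity of weak solutions to the 3D Navier--Stokes equations}, in Mathematical Fluid Mechanics, Birkh\"auser, 2001.
\bibitem{OSW} H. Okamoto, T. Sakajo and M. Wunsch, \emph{On a generalization of the Constantin--Lax--Majda equation}, Nonlinearity 21 (2008), 2447--2461.
\bibitem{OpenAI} OpenAI, \emph{Finite time blowup for Navier--Stokes}, manuscript, September 2026.
\bibitem{SC} M. Sammartino and R. E. Caflisch, \emph{Zero viscosity limit for analytic solutions of the Navier--Stokes equation on a half-space, I}, Comm. Math. Phys. 192 (1998), 433--461.
\bibitem{Tao} T. Tao, \emph{Finite time blowup for an averaged three-dimensional Navier--Stokes equation}, J. Amer. Math. Soc. 29 (2016), 601--674.
\end{thebibliography}

\end{document}
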